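\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\half}{\tfrac{1}{2}}

\title{Riemann-Hilbert problems for coupled BPS structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

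\begin{document}

\begin{abstract}
Bridgeland solved the Riemann-Hilbert problem of a finite, uncoupled, integral BPS structure using gamma functions. We extend his theorem to coupled structures whose interacting classes have perpendicular central charges and satisfy a sign condition. We show that perpendicularity is necessary if the masses are distinct. For the Kronecker quiver with $k$ arrows, in its minimal chamber, we find all central charges and constant terms for which the problem can be solved. There is then exactly one solution if $k\leq 2$, and a continuum of solutions if $k\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Riemann-Hilbert problems which Bridgeland \cite{B1} attached to BPS structures, following Gaiotto, Moore and Neitzke \cite{GMN}. The unknowns are holomorphic maps from half-planes to an algebraic torus, whose jumps are dictated by Donaldson-Thomas invariants. The main result of \cite{B1} treats a finite, integral BPS structure, with a constant term equal to $1$ on the active classes. It says that if the structure is uncoupled, so that the active classes pair trivially with each other, then there is exactly one solution, a product of gamma functions. We ask what happens without the uncoupled hypothesis.

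The answer turns out to depend on the angles between central charges. Call a BPS structure orthogonal if active classes with nonzero pairing always have perpendicular central charges. Subject to a sign condition, which holds in the minimal chamber of any acyclic quiver, we show that the problem for an orthogonal structure has a solution. Moreover every solution is given by Bridgeland's formula with suitably deformed gamma functions (Theorem \ref{exist}). No bound is imposed on the size of the pairings. In the opposite direction, we prove that solutions obey a reflection principle. If the masses are distinct this forces the structure to be orthogonal, whatever the constant term (Theorem \ref{nec}). The two results combine to give a necessary and sufficient condition for solvability.

Uniqueness in the coupled case was left open in \cite{B1}. We prove it for a class of orthogonal structures which includes those coming from Dynkin quivers, and show that it is false in general (Theorem \ref{count}). The Kronecker quiver with three arrows already has uncountably many solutions, all holomorphic and of polynomial growth.

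Much of the work following \cite{B1} deals with uncoupled structures. Barbieri \cite{Ba} allowed arbitrary constant terms, and noticed that zeroes of the jump factors can obstruct holomorphic solutions. Her observation is the starting point for our reflection principle. Infinite uncoupled structures are studied in \cite{B2,BT,K}, among other places. For coupled structures arising from quadratic differentials, Allegretti \cite{A} and Bridgeland and Masoero \cite{BM} construct solutions from the monodromy of differential equations. They use a variant of the problem in which poles are permitted, and for which uniqueness is not expected \cite[Section 5.4]{BM}. We keep the original holomorphic formulation throughout.

Our construction uses the conformal limit \cite{G} of the integral equations of \cite{GMN}, which are of thermodynamic Bethe ansatz type. Hilfiker and Runkel \cite{HR} proved existence and uniqueness for related equations, with $1+Y$ in place of our $1-X$, when the coupling matrix has spectral radius less than $2$. Their contraction argument is not available here, since our nonlinearity is singular and the spectral radius is arbitrary.

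Our results fall short of a classification of all finite BPS structures. The simplest guess, that under the sign condition solvability is always equivalent to orthogonality, is false, and we give a counterexample with coinciding masses. We prove no existence theorem without the sign condition, and for some interaction graphs we do not determine the number of solutions. Our non-existence statements do not apply to the meromorphic variant of the problem.

\subsection*{Plan of the paper}
Section \ref{defs} fixes terminology, and Section \ref{summary} states the results. Solutions are constructed in Section \ref{constr}. In Section \ref{refl} we prove the reflection principle and draw its consequences. Sections \ref{uniq} and \ref{nonuniq} deal with uniqueness and its failure. The counterexample just mentioned is in Appendix \ref{app}.

\section{BPS structures and their Riemann-Hilbert problems}
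\label{defs}

In this section we recall the definitions of \cite{B1} in the finite case, and introduce some further terminology.

\subsection{Definitions}

All BPS structures in this paper are finite and integral. Such a structure $(\Gamma,Z,\Omega)$ consists of a finite-rank lattice $\Gamma$ with an integral skew-symmetric form $\<-,-\>$, a homomorphism $Z\colon\Gamma\to\bC$, and a finitely supported function $\Omega\colon \Gamma\to\bZ$ with $\Omega(-\gamma)=\Omega(\gamma)$. Classes with $\Omega(\gamma)\neq0$ are called active, and must satisfy $Z(\gamma)\neq 0$. For these we write
\[M_\gamma=|Z(\gamma)|,\qquad \omega_\gamma=Z(\gamma)/M_\gamma.\]
We call $M_\gamma$ the mass of $\gamma$, and $\bR_{>0}\cdot\omega_\gamma$ an active ray. Two active classes $\alpha,\gamma$ interact if $\<\alpha,\gamma\>\neq 0$. An active class is coupled if it interacts with some other active class.

\begin{defn}
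A BPS structure is called
\begin{itemize}
\item[(a)] uncoupled, if no two active classes interact;
\item[(b)] generic, if $Z(\alpha)/Z(\gamma)\notin\bR$ whenever $\alpha$ and $\gamma$ interact;
\item[(c)] orthogonal, if $Z(\alpha)/Z(\gamma)\in i\bR$ whenever $\alpha$ and $\gamma$ interact;
\item[(d)] positive, if $\Omega(\alpha)\<\alpha,\gamma\>\cdot\Im \big(Z(\alpha)/Z(\gamma)\big)>0$ whenever $\alpha$ and $\gamma$ interact.
\end{itemize}
It has distinct masses if any coupled classes with $M_\alpha=M_\gamma$ satisfy $\alpha=\pm\gamma$.
\end{defn}

Uncoupled structures have all these properties, and each of (c) and (d) implies (b).

The interaction graph has a vertex for each pair $\pm\gamma$ of active classes, which we denote simply by $\gamma$, and a single edge between any two vertices which interact. We set
\[A_{\gamma\alpha}=|\Omega(\alpha)\<\alpha,\gamma\>|.\]
The valency of a vertex $\gamma$ is the weighted sum $\sum_\alpha A_{\gamma\alpha}$ over the vertices $\alpha$. For an orthogonal structure the graph is bipartite: divide the vertices according to whether the argument of $Z(\gamma)$ modulo $\pi$ lies in $[0,\pi/2)$ or in $[\pi/2,\pi)$.

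\subsection{The problem}

Let $\bT$ be the twisted torus, consisting of the maps $g\colon\Gamma\to\bC^*$ with $g(\alpha+\beta)=(-1)^{\<\alpha,\beta\>}g(\alpha)g(\beta)$. For a ray $r\subset\bC^*$ let $\bH_r$ be the open half-plane centred on $r$. Given $X_r\colon\bH_r\to\bT$ and a point $\xi\in\bT$, called the constant term, we write
\[X_{r,\beta}(t)=X_r(t)(\beta)=e^{-Z(\beta)/t}\cdot\xi(\beta)\cdot Y_{r,\beta}(t),\qquad \beta\in\Gamma.\]
For a generic BPS structure, \cite[Problem 4.3 and Remark 4.4]{B1} amount to the following.

\begin{problem}
\label{rh}
Find holomorphic maps $X_r\colon\bH_r\to\bT$, one for each non-active ray $r$, with the following properties for every $\beta\in\Gamma$.
\begin{itemize}
\item[(RH1)] If $r,r'$ bound a convex sector containing no active ray, then $X_r=X_{r'}$ on $\bH_r\cap\bH_{r'}$. If $r_+$ and $r_-$ are small clockwise and anti-clockwise perturbations of an active ray $\ell$, then on $\bH_{r_+}\cap\bH_{r_-}$
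\[X_{r_+,\beta}=X_{r_-,\beta}\cdot\prod_{Z(\gamma)\in\ell}(1-X_{r_-,\gamma})^{\Omega(\gamma)\<\gamma,\beta\>}.\]
\item[(RH2)] $Y_{r,\beta}(t)\to1$ as $t\to0$ in $\bH_r$.
\item[(RH3)] For each $r$ there is an $N$ with $|t|^{-N}<|X_{r,\beta}(t)|<|t|^N$ for all large $t\in\bH_r$.
\end{itemize}
\end{problem}

In \cite{B1} the jump is imposed only for small $t$, which is equivalent by analytic continuation.

\subsection{Quivers}
\label{quiv}

Consider an acyclic quiver with $k_{ab}$ arrows from vertex $a$ to vertex $b$. Let $\Gamma$ have basis $e_a$, with $\<e_a,e_b\>=k_{ba}-k_{ab}$. The minimal chamber consists of the central charges with $\Im Z(e_a)>0$ for all $a$, and $\Im (Z(e_b)/Z(e_a))>0$ for all arrows $a\to b$. In this chamber the only stable representations are the simple ones, and the nonzero BPS invariants are $\Omega(\pm e_a)=1$.

These BPS structures are positive. The interaction graph is the underlying graph of the quiver, and the valency of a vertex is the number of arrows meeting it. If each vertex is a source or a sink, we obtain orthogonal structures by placing the sources and the sinks on two perpendicular rays, with arbitrary masses.

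\section{Summary of the results}
\label{summary}

\subsection{Solutions in the orthogonal case}

For $\Re u>0$ and $\Re s>0$ put
\[f(u)=-\log(1-e^{-u}),\qquad (P\phi)(s)=\frac{2}{\pi}\int_0^\infty\frac{s\,\phi(y)}{s^2+y^2}\,dy.\]
The function $f$ restricts to a decreasing involution of $\bR_{>0}$, and $P1=1$. Binet's second formula \cite[Section 12.32]{WW}, integrated by parts, states that for $M>0$
\begin{equation}
\label{binet}
\half P\big(f(My)\big)(s)=\log\Lambda\Big(\frac{Ms}{2\pi}\Big),\qquad \Lambda(w)=\frac{e^w\,\Gamma(w)}{\sqrt{2\pi}\,w^{w-1/2}}.
\end{equation}
We consider the following equations for continuous functions $u_\gamma\colon\bR_{>0}\to\bR_{>0}$, indexed by the vertices of the interaction graph:
\begin{equation}
\label{tba}
u_\gamma(s)=M_\gamma s+\half\sum_\alpha A_{\gamma\alpha}\,P\big(f(u_\alpha)\big)(s).
\end{equation}
A solution defines deformed gamma functions
\begin{equation}
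\label{lam}
\Lambda_\gamma(w)=\exp h_\gamma(2\pi w/M_\gamma),\qquad h_\gamma=\half P\big(f(u_\gamma)\big),
\end{equation}
which we shall see extend holomorphically to $|\arg w|<\pi$.

\begin{thm}
\label{exist}
Let $(\Gamma,Z,\Omega)$ be a positive, orthogonal BPS structure, and let $\xi\in\bT$ take the value $1$ on all active classes. Then Problem \ref{rh} has a solution. The solutions are in bijection with those of \eqref{tba}, and are given by
\begin{equation}
\label{prod}
Y_{r,\beta}(t)=\prod_{Z(\gamma)\in i\bH_r}\Lambda_\gamma\bigg(\frac{Z(\gamma)}{2\pi it}\bigg)^{\Omega(\gamma)\<\beta,\gamma\>},
\end{equation}
the product being over active classes.
\end{thm}

In the uncoupled case $A=0$, so $u_\gamma(s)=M_\gamma s$ and $\Lambda_\gamma=\Lambda$. We then recover \cite[Theorems 3.2 and 5.3]{B1}.

\subsection{Necessity of orthogonality}

\begin{thm}
\label{nec}
Let $(\Gamma,Z,\Omega)$ be a generic BPS structure for which Problem \ref{rh} has a solution, with some constant term $\xi$.
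\begin{itemize}
\item[(i)] If the structure has distinct masses, then it is orthogonal, and $\xi(\gamma)=\pm1$ for all coupled classes $\gamma$.
\item[(ii)] If the structure is positive and its interaction graph has no cycles, then it is orthogonal.
\end{itemize}
\end{thm}

\begin{cor}
\label{iff}
Let $(\Gamma,Z,\Omega)$ be a positive BPS structure which has distinct masses, or whose interaction graph has no cycles. Let $\xi$ take the value $1$ on all active classes. Then Problem \ref{rh} has a solution if and only if the structure is orthogonal.
\end{cor}

Theorem \ref{nec} also gives a converse to Bridgeland's theorem. Take $Z$ outside a suitable countable union of proper real algebraic subsets of $\Hom_\bZ(\Gamma,\bC)$. Then $|Z(\alpha)|\neq |Z(\gamma)|$ for $\alpha\neq\pm\gamma$, and $Z(\alpha)/Z(\gamma)$ is neither real nor imaginary when $\<\alpha,\gamma\>\neq0$. For these central charges, only uncoupled structures can have solutions.

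\subsection{The number of solutions}

\begin{thm}
\label{count}
Take assumptions as in Theorem \ref{exist}.
\begin{itemize}
\item[(i)] If no two vertices of valency $\geq3$ are joined by a path of odd length, then Problem \ref{rh} has exactly one solution.
\item[(ii)] If all vertices in some connected component of the interaction graph have the same valency $k\geq3$, then it has a continuum of solutions.
\end{itemize}
\end{thm}

Part (i) covers all Dynkin quivers, and also all star-shaped ones, most of which are wild. For the Kronecker quiver of \cite[Section 2.9]{B1} we get a complete answer in the minimal chamber, for all constant terms.

\begin{cor}
\label{kron}
Consider the quiver with two vertices and $k\geq1$ arrows $1\to2$, with $Z$ in the minimal chamber. Problem \ref{rh} has a solution if and only if
\[Z(e_2)/Z(e_1)\in i\bR_{>0}\quad\text{and}\quad \xi(e_1)=\xi(e_2)=1.\]
In that case there is exactly one solution when $k\leq2$, and a continuum when $k\geq3$.
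\end{cor}

\section{Construction of solutions}
\label{constr}

In this section we solve \eqref{tba} and check that \eqref{prod} solves Problem \ref{rh}. We first record three standard facts for later use.

\begin{remarks}
\label{facts}
\begin{itemize}
\item[(i)] We give spaces of functions on $\bR_{>0}$ the topology of locally uniform convergence. If $G\geq0$ and $(PG)(1)<\infty$, the set $\{P\phi:0\leq\phi\leq G\}$ is relatively compact by Montel's theorem. By dominated convergence, $P$ takes pointwise convergent sequences of such $\phi$ to convergent sequences. This supplies the compactness and continuity in each application of the Schauder--Tychonoff theorem below.
\item[(ii)] A holomorphic map $\bC^*\to\bC^*$ which tends to $1$ at one puncture, and has polynomial growth at the other, is identically $1$.
\item[(iii)] Suppose a function is harmonic near $\{\Re s\geq0\}\setminus\{0\}$, tends to $0$ at $\infty$, and is $O(\log(1/|s|))$ at $0$. Then it is the Poisson integral of its boundary values. Indeed, this holds on each half-plane $\Re s>\epsilon$, and we can let $\epsilon\to0$ by dominated convergence. For even boundary values and real $s$, the Poisson integral is given by $P$.
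\end{itemize}
\end{remarks}

\subsection{Deformed gamma functions}

Call a holomorphic function $u$ on $\Re s>0$ admissible, of mass $M>0$, if $\Re u(s)\geq M\Re s$. The kernel $s/(s^2+y^2)$ has positive real part when $\Re s>0$. So any solution of \eqref{tba} extends to admissible functions $u_\gamma$ of masses $M_\gamma$. The next result takes the place of the Stirling and Euler formulae.

\begin{lemma}
\label{gam}
If $u$ is admissible of mass $M$, then $h=\half P(f(u))$ extends holomorphically to $|\arg s|<\pi$. On each closed subsector it tends to $0$ as $s\to\infty$, and is $O(\log(1/|s|))$ as $s\to0$. Moreover
\begin{equation}
\label{euler}
h(is)+h(-is)=f(u(s)),\qquad \Re s>0.
\end{equation}
\end{lemma}

\begin{proof}
The series $f(u)=\sum_{n\geq1}e^{-nu}/n$ gives $|f(u(y))|\leq f(M\Re y)$. We can therefore rotate the contour to any ray $\arg y=\vartheta$ with $|\vartheta|<\pi/2$, and this continues $h$ to $|\arg s-\vartheta|<\pi/2$. Take $\vartheta=\half\arg s$ and put $\kappa=\cos\vartheta$. On the contour $|s^2+y^2|\geq\kappa(|s|^2+|y|^2)$, so \eqref{binet} gives
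\[|h(s)|\leq\kappa^{-1}\log\Lambda(\kappa M|s|/2\pi).\]
The estimates follow, since $\Lambda(w)\to1$ as $w\to+\infty$ and $\Lambda(w)\sim(2\pi w)^{-1/2}$ as $w\to0$.

For real $s>0$, the left side of \eqref{euler} is the integral of $isf(u(y))/\pi(y^2-s^2)$ along $\arg y=\pi/4$, minus its integral along $\arg y=-\pi/4$. The residue at $y=s$ gives \eqref{euler}, and the general case follows by continuation.
\end{proof}

\begin{prop}
\label{build}
Let $(\Gamma,Z,\Omega)$ be generic, and let $\xi$ take the value $1$ on all active classes. Suppose that admissible functions $u_\gamma=u_{-\gamma}$ of masses $M_\gamma$ satisfy
\begin{equation}
\label{gen}
u_\gamma(s)=M_\gamma s+\sum_{\Im(\omega_\alpha/\omega_\gamma)>0}\Omega(\alpha)\<\alpha,\gamma\>\,h_\alpha\Big(\frac{\omega_\alpha s}{i\omega_\gamma}\Big),
\end{equation}
where the sum is over active classes and $h_\alpha$ is as in \eqref{lam}. Then \eqref{prod} solves Problem \ref{rh}.
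\end{prop}

\begin{proof}
The factors of \eqref{prod} are powers of $\exp h_\gamma(\omega_\gamma/it)$, with $\omega_\gamma/i\in\bH_r$. For $t\in\bH_r$ the point $\omega_\gamma/it$ stays in a closed subsector of $|\arg s|<\pi$. Thus $X_r$ is a holomorphic map to $\bT$, and Lemma \ref{gam} gives (RH2) and (RH3). The formula does not change as $r$ moves through non-active rays.

Let $\ell$ be an active ray. For active $\gamma$ with $Z(\gamma)\in\ell$, put $s=\omega_\gamma/t$. Genericity and \eqref{gen} give
\begin{equation}
\label{recover}
X_{r_\pm,\gamma}(t)=e^{-u_\gamma(s)}.
\end{equation}
The half-planes $i\bH_{r_\pm}$ contain the same active rays, except that $\pm\ell\subset i\bH_{r_\pm}$. By \eqref{euler} we therefore have
\[\frac{X_{r_+,\beta}(t)}{X_{r_-,\beta}(t)}=\prod_{Z(\gamma)\in\ell}\Big(e^{h_\gamma(-is)+h_\gamma(is)}\Big)^{\Omega(\gamma)\<\beta,\gamma\>}=\prod_{Z(\gamma)\in\ell}\big(1-e^{-u_\gamma(s)}\big)^{\Omega(\gamma)\<\gamma,\beta\>},\]
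which is (RH1).
\end{proof}

For a positive, orthogonal structure, the nonzero terms of \eqref{gen} have $\omega_\alpha=i\omega_\gamma$ and $\Omega(\alpha)\<\alpha,\gamma\>=A_{\gamma\alpha}$, so \eqref{gen} reduces to \eqref{tba}. Each solution of \eqref{tba} thus gives a solution to Problem \ref{rh}. By \eqref{recover}, different solutions remain different.

\subsection{Solving the integral equations}
\label{iter}

We use monotone iteration, a method applied to equations of this type by Yang and Yang \cite{YY}. Write \eqref{tba} as $u=Tu$, and put $u^0_\gamma(s)=M_\gamma s$. The operator $T$ preserves the set of $u\geq u^0$, and reverses the pointwise order there. Hence
\[u^0\leq T^2u^0\leq T^4u^0\leq\cdots\leq T^3u^0\leq Tu^0.\]
The even and odd iterates converge to limits $u^-\leq u^+$, which satisfy $Tu^\pm=u^\mp$ by dominated convergence. Any solution $u$ of \eqref{tba} satisfies $u\geq u^0$, and so $u^-\leq u\leq u^+$.

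Now split the vertices into sets $I$ and $J$ so that every edge joins $I$ to $J$. Taking $u^-$ on $I$ and $u^+$ on $J$ gives a solution of \eqref{tba}. This proves all of Theorem \ref{exist} except the claim that every solution has the form \eqref{prod}, which we prove in Section \ref{all}.

\section{A reflection principle}
\label{refl}

Throughout this section $X$ is a solution to Problem \ref{rh} for a generic BPS structure, with arbitrary constant term $\xi$. The idea is that the jump factors for opposite rays $\pm\ell$ vanish at almost the same points, while neither may vanish in its own half-plane. This traps the zeroes along the common boundary.

\subsection{Zeroes of the jump factors}

Let $\gamma$ be an active class with $Z(\gamma)\in\ell$. By genericity the functions $X_{r_\pm,\gamma}$ agree, so for small $\eta>0$
\[F_\gamma(s)=X_{r_\pm,\gamma}(\omega_\gamma/s)\]
is holomorphic and nonzero on $|\arg s|<\pi/2+\eta$. On this sector $F_\gamma(s)=\xi(\gamma)e^{-M_\gamma s}(1+o(1))$ as $s\to\infty$. Letting $r_\pm$ approach $\ell$ in (RH1) shows that for all $\beta\in\Gamma$
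\begin{equation}
\label{nozero}
\prod_{Z(\gamma)\in\ell}(1-F_\gamma(s))^{\Omega(\gamma)\<\gamma,\beta\>}\quad\text{has no zeroes or poles in }\Re s>0.
\end{equation}

By Dirichlet's approximation theorem there is a sequence $y_n\to+\infty$ with $e^{iM_\gamma y_n}\to1$ for all active $\gamma$. Then
\begin{equation}
\label{shift}
F_\gamma(s\pm iy_n)\to\xi(\gamma)e^{-M_\gamma s}\quad\text{locally uniformly on }\bC.
\end{equation}
By Hurwitz's theorem, $F_\gamma(x+iy)=1$ therefore has solutions with $y\to+\infty$ and with $y\to-\infty$. For all solutions with $|y|$ large, $x$ is bounded. Cauchy's estimate gives $F_\gamma'/F_\gamma=-M_\gamma+o(1)$ on the segment from $iy$ to $x+iy$. Hence as $|y|\to\infty$
\begin{equation}
\label{loc}
F_\gamma(x+iy)=1\implies\log|F_\gamma(iy)|=(M_\gamma+o(1))\cdot x.
\end{equation}

\subsection{The reflection}

We need two classical results, for which see \cite{LR}. The Ramis--Sibuya theorem concerns bounded holomorphic functions on finitely many open sectors covering a punctured neighbourhood of $t=0$. It says that if their differences on overlaps are $O(e^{-c/|t|})$ for some $c>0$, then they have a common Gevrey-1 asymptotic expansion. Watson's lemma says that on a sector of opening $>\pi$ at most one holomorphic function has a given Gevrey-1 expansion.

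By (RH1) and (RH2), the first result applies to the functions $\log Y_{r,\gamma}$ near $t=0$, for any finite set of half-planes $\bH_r$ covering $\bC^*$. Denote the common expansion by $\hat y_\gamma(t)$, so that $\hat y_{-\gamma}=-\hat y_\gamma$. Varying $r$ slightly extends $\log Y_{r,\gamma}$ to a sector of opening $>\pi$, with the same expansion.

\begin{prop}
\label{mirror}
Suppose the BPS structure is positive or has distinct masses. Let $\gamma$ be a coupled class, and let $\sigma(t)=-\omega_\gamma^2\,\bar t$ be the reflection of the plane which reverses $Z(\gamma)$. Then $|\xi(\gamma)|=1$, and whenever $r$ and $\sigma(r)$ are non-active
\begin{equation}
\label{mir}
X_{\sigma(r),\gamma}(\sigma(t))\cdot\overline{X_{r,\gamma}(t)}=1,\qquad t\in\bH_r.
\end{equation}
In particular $F_{-\gamma}(\bar s)=\overline{F_\gamma(s)}$.
\end{prop}

\begin{proof}
Let $\ell$ be the ray containing $Z(\gamma)$, and let $S$ be the set of coupled classes with central charge on $\ell$. Choose $\beta$ in the span of the active classes so that $n_\alpha=\Omega(\alpha)\<\alpha,\beta\>$ is nonzero for all $\alpha\in S$. Only classes in $S$ then contribute to \eqref{nozero}. In the positive case we can make all $n_\alpha>0$, by taking $\beta$ to be the sum of the active classes with central charge in $-i\bH_\ell$.

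For $\alpha\in S$, the function $\log|F_\alpha(iy)|$ has an asymptotic expansion $R_\alpha\in\bR[[y^{-1}]]$ as $y\to+\infty$. Let $S_+$ be the set of $\alpha\in S$ for which $R_\alpha$ is nonzero with positive leading coefficient. By \eqref{loc} there is an $N$ such that, for $y\gg0$, the zeroes $x+iy$ of $1-F_\alpha$ satisfy $x>y^{-N}$ if $\alpha\in S_+$, and $x<y^{-N}$ if $\alpha\in S\setminus S_+$. It follows from \eqref{nozero} that
\[\prod_{\alpha\in S_+}(1-F_\alpha(s))^{n_\alpha}\]
has no zeroes or poles with $\Im s\gg0$, on either side of the imaginary axis. Apply \eqref{shift} and Hurwitz's theorem to its numerator and denominator. We find that
\[G(s)=\prod_{\alpha\in S_+}\big(1-\xi(\alpha)e^{-M_\alpha s}\big)^{n_\alpha}\]
has no zeroes or poles in $\bC$. By Hadamard's theorem $G(s)=e^{as+b}$, and letting $s\to+\infty$ gives $G=1$. This forces $S_+$ to be empty. Indeed, if all $n_\alpha>0$ a non-empty product has zeroes, and if the masses are distinct the term of least mass cannot cancel.

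The expansion of $\log|F_{-\alpha}(-iy)|$ is $-R_\alpha$. So the same argument, applied to the ray $-\ell$ and the lower half-plane, shows that no $R_\alpha$ has negative leading coefficient. Thus $R_\gamma=0$.

This means that $|\xi(\gamma)|=1$ and that the series $\hat y_\gamma(\omega_\gamma/iy)$ has imaginary coefficients. Equivalently $\hat y_\gamma(\sigma(t))=-\overline{\hat y_\gamma(t)}$. The holomorphic functions $\log Y_{r,\gamma}(t)$ and $-\overline{\log Y_{\sigma(r),\gamma}(\sigma(t))}$ therefore have the same expansion, and are equal by Watson's lemma. Since $Z(\gamma)/\sigma(t)=-\overline{Z(\gamma)/t}$ we obtain \eqref{mir}. For the last statement take $r$ close to $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}

Fix a coupled class $\gamma$, with reflection $\sigma$. For any ray $\ell$ set
\[G_\ell(s)=\prod_{Z(\alpha)\in\ell}\big(1-\xi(\alpha)e^{-M_\alpha s}\big)^{\Omega(\alpha)\<\alpha,\gamma\>}.\]
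Since $\sigma$ reverses orientation, \eqref{mir} shows that the jump $X_{r_+,\gamma}/X_{r_-,\gamma}$ across $\ell$ at $t$ is the complex conjugate of the jump across $\sigma(\ell)$ at $\sigma(t)$. Writing the jumps in terms of the $F_\alpha$ and applying \eqref{shift} gives
\begin{equation}
\label{G}
G_{\sigma(\ell)}(\bar s)=\overline{G_\ell(s)}.
\end{equation}
Suppose that $\ell$ carries a class interacting with $\gamma$. Then $\sigma(\ell)\neq-\ell$ by genericity, and $\sigma(\ell)=\ell$ precisely if $\ell$ is perpendicular to $Z(\gamma)$.

For (i), let $\alpha$ be the lightest class on $\ell$ which interacts with $\gamma$. It gives the leading term of $G_\ell-1$ as $s\to+\infty$. By \eqref{G} the ray $\sigma(\ell)$ carries a coupled class of the same mass, which must be $\pm\alpha$. Hence $\sigma(\ell)=\ell$. Now \eqref{G} shows that $\xi(\alpha)$ is real. Removing this factor and repeating, the same holds for every class on $\ell$ which interacts with $\gamma$. These values have modulus $1$ by Proposition \ref{mirror}.

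For (ii), the nonzero exponents in any $G_\ell$ have the same sign. So $G_\ell\neq1$ precisely if $\ell$ carries a class interacting with $\gamma$. Call an edge oblique if its two central charges are not perpendicular. By \eqref{G}, a vertex lying on one oblique edge lies on a second. If there were any oblique edges they would therefore contain a cycle. \qed

\subsection{Completion of the proof of Theorem \ref{exist}}
\label{all}

Suppose the structure is positive and orthogonal, and let $\gamma$ be a coupled class on a ray $\ell$. The function $X_{r,\gamma}$ jumps only when $r$ crosses $\pm i\ell$, so $F_\gamma$ extends without zeroes to $|\arg s|<\pi$. The jump across $i\ell$ reads
\begin{equation}
\label{ysys}
F_\gamma(-is)\,F_{-\gamma}(is)=\prod_{Z(\alpha)\in i\ell}(1-F_\alpha(s))^{A_{\gamma\alpha}},\qquad\Re s>0.
\end{equation}
In particular $F_\alpha\neq1$ on $\Re s>0$ for every coupled class $\alpha$.

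Assume now that $\xi=1$ on active classes, and take $s=y>0$. By Proposition \ref{mirror} the left side of \eqref{ysys} is the real number $|F_\gamma(-iy)|^2$, and replacing $\gamma$ by $-\gamma$ conjugates the right side. Therefore
\[F_\gamma(-iy)F_{-\gamma}(iy)=F_{-\gamma}(-iy)F_\gamma(iy).\]
So $F_\gamma/F_{-\gamma}$ extends to an even holomorphic map $\bC^*\to\bC^*$. It equals $1$ by (RH2), (RH3) and Remark \ref{facts}(ii).

Thus $F_\gamma$ is real on $\bR_{>0}$. It omits the values $0$ and $1$ and is asymptotic to $e^{-M_\gamma s}$, so $0<F_\gamma<1$ there. Let $u_\gamma=-\log F_\gamma$, with the branch which is positive on $\bR_{>0}$. Equation \eqref{ysys} becomes
\[\Re u_\gamma(\pm iy)=\half\sum_\alpha A_{\gamma\alpha}f(u_\alpha(y)).\]
By (RH2) and (RH3), Remark \ref{facts}(iii) applies to $\Re(u_\gamma(s)-M_\gamma s)$, and gives \eqref{tba}. If $\gamma$ is active but not coupled, then $Y_{r,\gamma}$ has no jumps and so equals $1$. In this case $u_\gamma=M_\gamma s$, which is again \eqref{tba}.

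The solution \eqref{prod} built from these $u_\gamma$ has the same jump factors as $X$, by \eqref{recover}. For each $\beta\in\Gamma$ the ratio of the two solutions is then a holomorphic map $\bC^*\to\bC^*$, which equals $1$ by Remark \ref{facts}(ii). \qed

\subsection{Proof of Corollary \ref{kron}}

Given Theorems \ref{exist} and \ref{count}, it remains to show that the conditions are necessary. Theorem \ref{nec}(ii) gives orthogonality. Then \eqref{G} and Proposition \ref{mirror} give $\xi(e_a)=\pm1$.

Suppose that $\xi(e_2)=-1$. By \eqref{ysys} we have $|F_{e_1}(-iy)|^2=|1-F_{e_2}(y)|^k>1$ for $y\gg0$. By \eqref{loc}, the zeroes of $1-F_{e_1}$ with $\Im s\ll0$ then lie in $\Re s>0$, contradicting \eqref{nozero}. The same argument applies to $\xi(e_1)$. \qed

\section{Uniqueness}
\label{uniq}

In this section we prove Theorem \ref{count}(i), by showing that the functions $u^\pm$ of Section \ref{iter} coincide. The difficulty is that they may tend to $0$ or $\infty$ as $s\to0$. We deal with this by a cut-off argument, as in Liouville theorems on the plane.

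\subsection{Notation}

By hypothesis we can choose the splitting $I\sqcup J$ so that all vertices of $J$ have valency $\leq2$. We write $\alpha$ for elements of $I$ and $\beta$ for elements of $J$. In the co-ordinate $\theta=\log s$, the operator $P$ is convolution with the even probability density $K(\theta)=1/(\pi\cosh\theta)$. Put $m_\gamma=M_\gamma e^\theta$ and
\[p_\alpha=u_\alpha^-\leq p_\alpha'=u_\alpha^+,\qquad q_\beta=f(u_\beta^+)\leq q'_\beta=f(u_\beta^-).\]
Both $(p,q)$ and $(p',q')$ satisfy
\begin{equation}
\label{pq}
p_\alpha=m_\alpha+\half\sum_\beta A_{\alpha\beta}\,K*q_\beta,\qquad f(q_\beta)=m_\beta+\half\sum_\alpha A_{\beta\alpha}\,K*f(p_\alpha).
\end{equation}
We also set
\[\lambda_\alpha=\log\frac{p'_\alpha}{p_\alpha},\qquad\lambda_\beta=\log\frac{q'_\beta}{q_\beta},\qquad z=z_{\alpha\beta}(\theta,\theta')=\lambda_\beta(\theta')-\lambda_\alpha(\theta),\qquad B(u)=-uf'(u)=\frac{u}{e^u-1}.\]
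The function $B$ is decreasing, with values in $(0,1)$.

The functions $u_\gamma^+-m_\gamma$, $q'_\beta$, $\lambda_\alpha$ and $\lambda_\beta$ are non-negative and $O(1+|\theta|)$. This follows from $u^0\leq u^-\leq u^+\leq Tu^0$, formula \eqref{binet}, and the bounds $e^{-u}\leq f(u)\leq e^{-u+f(u)}$. Together with $B(p_\alpha)p_\alpha\leq1$, these estimates ensure that all integrals below converge absolutely.

\subsection{Two averaged relations}

\begin{lemma}
For all $\alpha\in I$ and $\beta\in J$ we have
\begin{gather}
\label{I}
\half\sum_\beta A_{\alpha\beta}\int K(\theta-\theta')\,q'_\beta(\theta')\,(1-e^{-z})\,d\theta'=m_\alpha(\theta)\big(e^{\lambda_\alpha(\theta)}-1\big),\\
\label{J}
\half\sum_\alpha A_{\beta\alpha}\int K(\theta-\theta')\,B(p_\alpha(\theta))\,z\,d\theta\leq0.
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{pq}, the left side of \eqref{I} is $(p'_\alpha-m_\alpha)-e^{\lambda_\alpha}(p_\alpha-m_\alpha)$, as required.

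For \eqref{J} we compare means, in the manner of \cite[Chapter III]{HLP}. Fix $\beta$ and $\theta'$, and put $\kappa=e^{\lambda_\beta(\theta')}\geq1$ and $g(v)=f(f(v)/\kappa)$, with $g(0)=0$. If $u=f(v)$ then
\[g'(v)=B(u/\kappa)/B(u)\geq1.\]
This ratio is non-decreasing in $u$, because $uB'(u)/B(u)=1-u/(1-e^{-u})$ is decreasing. So $g$ is concave. Since $\half\sum_\alpha A_{\beta\alpha}\leq1$, Jensen's inequality and \eqref{pq} give, at the point $\theta'$,
\[\half\sum_\alpha A_{\beta\alpha}\,K*g(f(p'_\alpha))\leq g\big(f(q'_\beta)-m_\beta\big)\leq f(q_\beta)-m_\beta=\half\sum_\alpha A_{\beta\alpha}\,K*f(p_\alpha).\]
The middle step uses $g'\geq1$ and $g(f(q'_\beta))=f(q_\beta)$.

On the other hand $g(f(p'_\alpha))=f(p_\alpha e^{-z})$. As a function of $z$ this has the increasing derivative $B(p_\alpha e^{-z})$, so it is at least $f(p_\alpha)+B(p_\alpha)z$. This gives \eqref{J}.
\end{proof}

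\subsection{Proof of Theorem \ref{count}(i)}

For $0<\epsilon\leq1/4$ put $\phi(\theta)=\exp(-(1+|\theta|)^\epsilon)$ and
\[E(\epsilon)=\sum_\alpha|\Omega(\alpha)|\int\phi\,B(p_\alpha)\,m_\alpha\,(e^{\lambda_\alpha}-1)\,d\theta\geq0.\]
Multiply \eqref{I} by $|\Omega(\alpha)|\,\phi(\theta) B(p_\alpha(\theta))$ and \eqref{J} by $|\Omega(\beta)|\,\phi(\theta') q'_\beta(\theta')$. Then integrate, sum and subtract. Since $|\Omega(\alpha)|A_{\alpha\beta}=|\Omega(\beta)|A_{\beta\alpha}$, we obtain
\[E(\epsilon)\leq\half\sum_{\alpha,\beta}|\Omega(\alpha)|A_{\alpha\beta}\iint K(\theta-\theta')\,B(p_\alpha(\theta))\,q'_\beta(\theta')\,\Big[\phi(\theta)(1-e^{-z})-\phi(\theta')z\Big]\,d\theta\,d\theta'.\]
The bracket is largest when $z$ equals $\delta=\log(\phi(\theta)/\phi(\theta'))$. It is therefore at most
\[\phi(\theta')(e^\delta-1-\delta)\leq\phi(\theta')\,\delta^2e^{|\delta|}.\]
Writing $\tau=|\theta-\theta'|$, the mean value theorem gives both $|\delta|\leq\tau/4$ and $|\delta|\leq\epsilon\,\tau(1+\tau)(1+|\theta'|)^{\epsilon-1}$. Now use $K(\tau)\leq e^{-\tau}$, $B<1$ and $q'_\beta=O(1+|\theta'|)$. For a constant $C$ independent of $\epsilon$ we get
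\[E(\epsilon)\leq C\epsilon^2\int(1+|\theta'|)^{2\epsilon-1}\exp\big(-(1+|\theta'|)^\epsilon\big)\,d\theta'\leq2C\epsilon.\]
But $E(1/4)\leq E(\epsilon)$, so $E(1/4)=0$ and all $\lambda_\alpha$ vanish. Thus $p=p'$, and then $q=q'$ by \eqref{pq}. Hence $u^-=u^+$, and the result follows from Theorem \ref{exist}. \qed

\section{Failure of uniqueness}
\label{nonuniq}

In this section we prove Theorem \ref{count}(ii). The equations \eqref{tba} split over connected components, so we may assume that all vertices have valency $k\geq3$. We put $c=k/2>1$, and write $\check W(s)=W(1/s)$. The operator $P$ commutes with this involution and with dilations, and preserves monotonicity.

\subsection{A massless solution}

We first construct a solution of the equations with no mass terms. It is analogous to the standing waves of bistable convolution equations \cite{BFRW}.

\begin{lemma}
\label{wall}
There is a continuous non-decreasing function $W\colon\bR_{>0}\to\bR_{>0}$, with limits $0$ at $0$ and $\infty$ at $\infty$, such that $W=cP(f(\check W))$, and hence $\check W=cP(f(W))$.
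\end{lemma}

\begin{proof}
For $0<\epsilon\leq1$, the map $W\mapsto\epsilon s+cP(f(\check W))$ preserves the convex set of continuous non-decreasing functions $W\geq\epsilon s$. By Schauder--Tychonoff it has a fixed point $W_\epsilon$. The form of the kernel gives
\[W_\epsilon(s)\leq W_\epsilon(as)\leq aW_\epsilon(s),\qquad a\geq1.\]
In particular the number $b=W_\epsilon(1)$ satisfies
\[cP\big(f(b\max(1,y))\big)(1)\leq b\leq1+cP\big(f(b\min(1,y))\big)(1).\]
This confines $b$ to a compact subset of $\bR_{>0}$ independent of $\epsilon$. So along some sequence $\epsilon\to0$ the $W_\epsilon$ converge to a positive, non-decreasing solution of $W=cP(f(\check W))$. Its limits $w_0$ at $0$ and $w_\infty$ at $\infty$ satisfy $w_0=cf(w_\infty)$ and $w_\infty=cf(w_0)$. It is enough to show that $w_0=0$.

Suppose not. Then both limits are finite and positive, and $w_0f(w_0)=w_\infty f(w_\infty)$. We have
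\[(e^u-1)\cdot(uf(u))'=1-u-\sum_{n\geq1}\frac{e^{-nu}}{n(n+1)}.\]
The right side is strictly concave and vanishes at $u=0$ and $u=\log2$. So $(uf(u))'$ is positive for $u<\log2$ and negative for $u>\log2$. As $uf(u)$ is invariant under the involution $f$, we must have $w_\infty=f(w_0)$ or $w_\infty=w_0$. The first case contradicts $c>1$. Thus $W$ is the constant $w_0=cf(w_0)$. Then $w_0>\log2$, and so $-cf'(w_0)>cf(w_0)/w_0=1$.

Fix $\rho$ with $1<\rho<-cf'(w_0)$, and take $N>0$. Consider the positive functions
\[D_0(\theta)=W_\epsilon(e^{\theta+1})-W_\epsilon(e^{\theta-1}),\qquad D(\theta)=D_0(\theta)+D_0(-\theta).\]
For small $\epsilon$ in our sequence, the equation for $W_\epsilon$ and the mean value theorem give
\[D(\theta)\geq\rho\int_{-N}^NK(\theta-\theta')D(\theta')\,d\theta'.\]
Divide by $D(\theta)$, integrate over $[-N,N]$, and symmetrise using $x+x^{-1}\geq2$. The result is $2N\geq\rho\iint_{[-N,N]^2}K(\theta-\theta')=\rho\,(2N-O(1))$, which is false for large $N$.
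\end{proof}

\subsection{Proof of Theorem \ref{count}(ii)}

We shall prescribe the value of one real quantity, and attain it by altering the equations near $s=0$. The dilates of $W$ serve as barriers, as in the sliding method of \cite{BN}.

Let $m$ and $M$ be the least and greatest masses. Choose $a_0$ so that for all $a\geq a_0$
\begin{equation}
\label{a0}
\frac{2c}{\pi}f(W(a))\leq\frac m2,\qquad\frac{2c}{\pi}\int_0^\infty\frac{f(\check W(ay))-f(\check W(ay)+my/2)}{1+y^2}\,dy>M.
\end{equation}
This is possible by Lemma \ref{wall}: the integrand is positive and tends pointwise to $\infty$ as $a\to\infty$. Next choose $0<s_0<1$ so that $d=\check W(a_0s_0)-W(a_0s_0)>0$. Fix vertices $\alpha_0\in I$ and $\beta_0\in J$, and put
\[\Phi(u)=u_{\alpha_0}(s_0)-u_{\beta_0}(s_0).\]
We claim that for every $b\in(-d,d)$ there is a solution of \eqref{tba} with $\Phi(u)=b$. By Theorem \ref{exist} this will prove the result.

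Take $0<\epsilon<s_0$. Given $u\geq u^0$ and $\lambda\in[-1,1]$, define
\[L_\gamma(y)=\begin{cases}f(u_\gamma(y))&\text{if }y\geq\epsilon,\\ \max(\pm\lambda,0)\cdot f(W(a_0y))&\text{if }y<\epsilon,\end{cases}\]
with the upper sign for $\gamma\in I$ and the lower sign for $\gamma\in J$. Put
\[(T_\lambda u)_\gamma=M_\gamma s+\half\sum_\alpha A_{\gamma\alpha}\,PL_\alpha.\]
Consider the map sending $(u,\lambda)$ to $(T_\lambda u,\lambda')$, where $\lambda'$ is the point of $[-1,1]$ nearest to $\lambda+\Phi(u)-b$. All the $L_\gamma$ are bounded by $f(my)+f(W(a_0y))$, so by Schauder--Tychonoff there is a fixed point $(u,\lambda)$. We now show that $\Phi(u)=b$.

Suppose that $\Phi(u)>b$. Then $\lambda=1$. Let $a$ be the least number $\geq a_0$ such that
\[u_\alpha(s)\leq W(as)\quad\text{for all }\alpha\in I\text{ and }s\in[\epsilon,1].\]
For $\alpha\in I$ we then have $L_\alpha(y)\geq f(W(ay))$ on the whole of $(0,1]$. The range $y>1$ contributes at most $(2c/\pi)f(W(a))\,s$ to the integral $cP(f(W(ay)))(s)=\check W(as)$. So the first inequality of \eqref{a0} gives
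\[u_\beta(s)\geq\check W(as)+ms/2\quad\text{for all }\beta\in J\text{ and }s>0.\]
Hence $L_\beta(y)\leq f(\check W(ay)+my/2)$ for all $y>0$. Compare the equation for $u_\alpha$ with $W(as)=cP(f(\check W(ay)))(s)$. For $s\leq1$ we have $s/(s^2+y^2)\geq s/(1+y^2)$, so the second inequality of \eqref{a0} gives the strict bound $u_\alpha(s)<W(as)$. Since $[\epsilon,1]$ is compact, the minimality of $a$ forces $a=a_0$. But then
\[\Phi(u)\leq W(a_0s_0)-\check W(a_0s_0)=-d<b,\]
a contradiction. Exchanging $I$ and $J$ rules out $\Phi(u)<b$ in the same way.

Finally let $\epsilon\to0$. The bound on the $L_\gamma$ is independent of $\epsilon$. So by Remark \ref{facts}(i) a subsequence of the fixed points converges to a solution of \eqref{tba} with $\Phi(u)=b$. \qed

\appendix

\section{A non-orthogonal example}
\label{app}

Here we show that Corollary \ref{iff} fails if both coinciding masses and cycles are allowed. Let $\Gamma$ have basis $\alpha_a,\beta_a$, indexed by $a\in\bZ/3$. Put $\Omega=1$ on the basis vectors and their negatives, and $\Omega=0$ elsewhere. For $\mu>0$ set
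\[Z(\alpha_a)=e^{2\pi ia/3},\qquad Z(\beta_a)=i\mu\,e^{2\pi ia/3},\qquad\<\alpha_{a+1},\alpha_a\>=1,\qquad\<\beta_a,\alpha_a\>=3,\]
with all other pairs of basis vectors pairing to zero. This structure is positive but not orthogonal.

\begin{prop}
If $\mu$ is small, and $\xi=1$ on the basis vectors, then Problem \ref{rh} has a solution.
\end{prop}

\begin{proof}
We take $u_{\alpha_a}=u$ and $u_{\beta_a}=v$, and write $h_u=\half P(f(u))$ and $h_v=\half P(f(v))$. Equation \eqref{gen} becomes
\[u(s)=s+3h_v(s)+h_u(e^{\pi i/6}s)+h_u(e^{-\pi i/6}s),\qquad v(s)=\mu s+3h_u(s).\]
Consider real continuous functions on $\bR_{>0}$ satisfying
\[u(s)\geq s+3\log\Lambda(\mu s/\pi),\qquad\mu s\leq v(s)\leq2\mu s.\]
We claim that the right-hand sides obey the same bounds. For the first this follows from \eqref{binet}, since the last two terms sum to $2\Re h_u(e^{\pi i/6}s)\geq0$. For the second, use $f(x+x')\leq e^{-x'}f(x)$ and $\Lambda(w)^{-1}=O(w^{1/2})$ to get
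\[3h_u(s)\leq\frac{3s}{\pi}\int_0^\infty\Lambda(\mu y/\pi)^{-3}f(y)\,\frac{dy}{y^2}\leq C\mu^{3/2}s\leq\mu s\]
for small $\mu$. Schauder--Tychonoff now gives a solution on $\bR_{>0}$.

The function $v$ is admissible, and by Proposition \ref{build} it remains to prove the same for $u$. The equation extends $u$ to $|\arg s|<\pi/3$, with $\Re u\geq\Re s$ there. Rotating contours as in Lemma \ref{gam} extends $h_u$ to $|\arg s|<5\pi/6$, with the same behaviour at $0$ and $\infty$, and gives \eqref{euler} for $|\arg s|<\pi/3$. The equation then extends $u$ to $|\arg s|<2\pi/3$. Since $h_u$ and $h_v$ are real on $\bR_{>0}$, for $y>0$ we find
\[\Re u(\pm iy)=\tfrac32f(v(y))+\Re f\big(u(e^{\pi i/6}y)\big)\geq\tfrac32f(2\mu y)-f\big(\tfrac{\sqrt3}{2}y\big).\]
This is positive when $\mu<\sqrt3/4$. Remark \ref{facts}(iii) then shows that $\Re(u(s)-s)\geq0$ for $\Re s>0$.
\end{proof}

\end{document}
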